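\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\hsep}{h_{\Sep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Parameterized Hardness of Quantum Separability\\and the Tensor Spectral Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

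\begin{document}
\maketitle

\begin{abstract}
\noindent
Deciding whether a quantum state is entangled is one of the basic computational tasks of quantum information theory. For a state on $\C^k\otimes\C^n$ and an error $\eps$ in trace norm, it can be solved in $f(k)\cdot\eps^{-(k-1)}\cdot\poly(n/\eps)$ time by enumerating a net of the smaller system. The known NP-hardness proofs let both dimensions grow together and do not explain whether $k$ has to appear in the exponent. We show that it does, and we determine the exponent up to an additive constant.

More precisely, we prove that separability testing and linear optimization over separable states are W[1]-hard with respect to~$k$. With $1/\eps$ encoded in unary and $N$ denoting the input length, the Exponential Time Hypothesis excludes $f(k)\cdot N^{o(k)}$ time, and its strong form excludes $\mathcal O(N^{k-12})$ time for every sufficiently large fixed~$k$. Analogous bounds, with exponent $k/2$, hold for the spectral norm of real $k\times n\times n$ tensors. Our reduction outputs a single density matrix in polynomial time. Hence, it also shows that separability testing is NP-hard under Karp reductions, which answers a question of Ioannou~[QIC~'07].
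\end{abstract}

\section{Introduction}

A state of two quantum systems is \emph{separable} if it is a mixture of product states, and \emph{entangled} otherwise. Entanglement is the resource behind teleportation and many other protocols, so one would like to recognize it from the density matrix of a state. Since matrix entries are only known to finite precision, the \emph{separability problem} asks to distinguish separable states from states that are $\eps$-far from all separable ones.

The dual task, called \emph{best separable state}, is to maximize a linear function over the separable states. It amounts to checking whether an observable is a valid entanglement witness, and it describes the acceptance probability of proof systems with two unentangled provers~\cite{HM13}. Outside of quantum information, essentially the same task appears as the computation of the \emph{spectral norm}, or best rank-one approximation, of a tensor of order three~\cite{HL13,HJL22}.

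All three problems are NP-hard. For separability, this was shown by Gurvits~\cite{Gur03} for exponentially small error and by Gharibian~\cite{Gha10} for inverse polynomial error. Both proofs simulate optimization by many membership queries. Ioannou~\cite{Ioa07} singled out the existence of a Karp reduction as a major open question and suggested that there might be none. More generally, determining the complexity as a function of the dimension and the error is a well-known open problem~\cite{OQP}.

Frequently, one of the two systems is small, as for a few qubits coupled to a large environment. The standard algorithms benefit from this. Net-based methods~\cite{Ioa07,SW11} and the symmetric extension hierarchy~\cite{DPS04,NOP09} run in $f(k)\cdot(n/\eps)^{\mathcal O(k)}$ time on $\C^k\otimes\C^n$, which is polynomial for fixed~$k$. The same is true for tensors with one fixed dimension~\cite{HJL22}. However, the degree of the polynomial grows with~$k$. This leads to the question whether the problems are \emph{fixed-parameter tractable}, that is, solvable in $f(k)\cdot\poly(n/\eps)$ time. The hardness results above do not address it, because their two dimensions are polynomially related. To the best of our knowledge, no previous result excludes such an algorithm.

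\subsection{Our Contributions}

We rule out fixed-parameter tractability for all three problems unless $\mathrm{FPT}=\mathrm{W[1]}$. Assuming the Strong Exponential Time Hypothesis (SETH), we show that the exponent of net enumeration can be improved by at most an additive constant. Table~\ref{tab:overview} summarizes the bounds. Throughout, $1/\eps$ is encoded in unary and $N$ is the input bit-length.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Problem & Parameter $k$ & Net enumeration & Excluded by SETH & Theorems\\
\midrule
Separability & W[1]-hard & $\eps^{-(k-1)}$ & $\mathcal O(N^{k-12})$ & \ref{thm:upper}, \ref{thm:w1}, \ref{thm:seth}\\
Best Separable State & W[1]-hard & $\eps^{-(k-1)}$ & $\mathcal O(N^{k-12})$ & \ref{thm:upper}, \ref{thm:w1}, \ref{thm:seth}\\
Tensor Spectral Norm & W[1]-hard & $\eps^{-(k-1)/2}$ \cite{HJL22} & $\mathcal O(N^{k/2-13})$ & \ref{thm:tensor}\\
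\bottomrule
\end{tabular}
\caption{Overview of the results. The upper bounds omit a factor $k^{\mathcal O(k)}\poly(N)$. The SETH bounds hold for every sufficiently large fixed~$k$.}
\label{tab:overview}
\end{table}

Everything rests on one reduction from a trigonometric moment problem (Section~\ref{sec:reduction}), which has to overcome two obstacles. First, it must write down a state that is a mixture of product states encoding solutions, without knowing any solution. We randomize the product states such that only a prescribed list of Fourier coefficients of the solution survives in the mixture. Second, a sharp exponent leaves no room for losses. All but constantly many of the $2k-2$ real degrees of freedom of the small system must carry information, each at a resolution close to~$\sqrt\eps$.

\paragraph{Separability.}
In Section~\ref{sec:hardness}, we prove W[1]-hardness with respect to~$k$. We also exclude $f(k)\cdot N^{o(k)}$ time under the Exponential Time Hypothesis (ETH), and $\mathcal O(N^{k-12})$ time for large fixed $k$ under the SETH. The reduction is many-one and runs in polynomial time. As a by-product, the problem is NP-hard under Karp reductions, even for inverse polynomial error.

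\paragraph{Best Separable State.}
Along with the state, the reduction constructs a candidate entanglement witness for it. The state is separable for yes-instances, and the witness is valid for no-instances. Thus, the same lower bounds hold for optimization over separable states.

\paragraph{Tensor Spectral Norm.}
Hu, Jiang, and Li~\cite{HJL22} approximate the spectral norm of a real tensor with smallest dimension $k$ using a spherical grid with $k^{\mathcal O(k)}\eps^{-(k-1)/2}$ points. In Section~\ref{sec:tensor}, we show that the problem is W[1]-hard and that, under the SETH, their exponent is optimal up to an additive constant.

\subsection{Further Related Work}

Most recent work concerns constant error and two large systems. Here, Harrow and Montanaro~\cite{HM13} derived a quasipolynomial lower bound for best separable state from the ETH, and subexponential algorithms are given in~\cite{BKS17,AHR26,JWX26}. For constant error in Frobenius norm, separability can be tested in quasipolynomial~\cite{BCY11} and even polynomial time~\cite{Mal26}. There are also unconditional lower bounds on the size of semidefinite relaxations~\cite{HNW19,GHR26} and on the convergence of the symmetric extension hierarchy in fixed dimensions~\cite{ZB26}. These restrict particular methods, whereas our conditional bounds apply to all algorithms.

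Our construction uses several known ideas. Separability has been related to moment problems in~\cite{BBG17,QZ26}. Our product vectors are history states in the sense of Kitaev~\cite{KSV02}, checked with the help of a swap test, and the inverse quadratic gap that we need is familiar from clock Hamiltonians~\cite{BC18}. Broadbent and Grilo~\cite{BG22} used locally simulatable proofs to replace a Turing reduction by a Karp reduction for the consistency of local density matrices. We hide the solution for the same purpose, in part by polynomial secret sharing~\cite{Sha79}. Finally, storing a choice in one real coordinate and testing the choices by a sum of functions of linear forms is the technique by which Froese, Grillo, Hertrich, and Stargalla~\cite{FGHS25} prove hardness of zonotope containment with respect to the dimension.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\Z_Q=\Z/Q\Z$. Inner products are conjugate-linear in the first argument. For matrices, $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_1$ are the operator, Frobenius, and trace norm. A complex number is called rational if its real and imaginary parts are. The characters of $\Z_Q^m$ are the functions $\chi_\xi(S)=e^{2\pi\ii\,\xi\cdot S/Q}$ with $\xi\in\Z_Q^m$. The degrees hidden by $\poly(\cdot)$ are absolute constants.

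\paragraph{Separable States.}
A \emph{state} is a positive semidefinite matrix of trace one. The set $\Sep$ of separable states on $\C^k\otimes\C^n$ is the convex hull of the matrices $(x\otimes y)(x\otimes y)^*$ with unit vectors $x\in\C^k$ and $y\in\C^n$. Its support function is $\hsep(M)=\max_{\sigma\in\Sep}\tr(M\sigma)$. We use the following result to control rounding errors.

\begin{lemma}[Gurvits and Barnum~\cite{GB02}]\label{lem:ball}
If $\Delta$ is a Hermitian matrix on $\C^k\otimes\C^n$ with $\|\Delta\|_F\le1$, then $I+\Delta$ is a nonnegative multiple of a separable state.
\end{lemma}

\paragraph{Tensors.}
We view a real tensor $\mathcal T$ of order three as a trilinear form. Its spectral norm $\|\mathcal T\|$ is the maximum of $\mathcal T(x,y,u)$ over real unit vectors $x,y,u$.

\paragraph{Parameterized Complexity.}
A parameterized reduction runs in $f(k)\cdot\poly(N)$ time, maps yes-instances to yes-instances and no-instances to no-instances, and bounds the new parameter in terms of the old one. \textsc{Multicolored Clique} asks whether a graph whose vertices are partitioned into $t$ classes has a clique meeting every class. It is NP-hard and W[1]-hard with respect to~$t$. We refer to~\cite{Cyg15} for background.

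\paragraph{Exponential Time Hypotheses.}
Let $\nu$ denote the number of variables of a formula. The ETH asserts that there is a $\gamma>0$ such that 3-SAT has no $\mathcal O(2^{\gamma\nu})$-time algorithm. The SETH asserts that for every $\gamma<1$ there is a $w$ such that $w$-SAT has no $\mathcal O(2^{\gamma\nu})$-time algorithm~\cite{IP01}. By the sparsification lemma~\cite{IPZ01}, for fixed $w$ and $\gamma>0$, a $w$-CNF formula can be rewritten in $2^{\gamma\nu+o(\nu)}$ time as a disjunction of at most $2^{\gamma\nu}$ $w$-CNF formulas on the same variables with $\mathcal O(\nu)$ clauses each.

\subsection{Problem Definitions}

We study the following promise problems with parameter $k\le n$. All numbers are rational, and $1/\eps$ is a positive integer given in unary.
\begin{itemize}
\item \textsc{Separability}: Given a state $\rho$ on $\C^k\otimes\C^n$, is $\rho\in\Sep$ (yes), or is $\|\rho-\sigma\|_1\ge\eps$ for all $\sigma\in\Sep$ (no)?
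\item \textsc{Best Separable State}: Given a matrix $0\preceq M\preceq I$ on $\C^k\otimes\C^n$ and a threshold $\theta$, is $\hsep(M)\ge\theta+\eps$ (yes), or is $\hsep(M)\le\theta$ (no)?
\item \textsc{Tensor Spectral Norm}: Given $\mathcal T\in\R^{k\times n\times n}$ and $\theta>0$, is $\|\mathcal T\|\ge(1+\eps)\theta$ (yes), or is $\|\mathcal T\|\le\theta$ (no)?
\end{itemize}

\section{Algorithmic Upper Bounds}

Combining a net with a cutting-plane search for a witness is a known approach~\cite{Ioa07}, and the quadratic accuracy of the net appears in~\cite{HJL22} for real tensors. We include the argument in order to identify the exponent that our lower bounds have to match.

\begin{theorem}\label{thm:upper}
\textsc{Separability} and \textsc{Best Separable State} are solvable in $k^{\mathcal O(k)}\cdot\eps^{-(k-1)}\cdot\poly(N)$ time.
\end{theorem}

\begin{proof}
Let $\ell=\lceil\sqrt{4k/\eps}\rceil$. Let $\mathcal N$ consist of the vectors in $\C^k$ that have a coordinate equal to $1$ and all real and imaginary parts in $\frac1\ell\Z\cap[-1,1]$. Then $|\mathcal N|\le k(2\ell+1)^{2k-2}=k^{\mathcal O(k)}\eps^{-(k-1)}$. For $x\in\mathcal N$, define the $n\times n$ matrix $M_x$ by $\ip{y}{M_xy}=\ip{x\otimes y}{M(x\otimes y)}/\|x\|^2$. We claim that every $0\preceq M\preceq I$ satisfies
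\begin{equation}\label{eq:net}
\hsep(M)-\eps/8\le\max_{x\in\mathcal N}\lambda_{\max}(M_x)\le\hsep(M).
\end{equation}
The second inequality is clear. For the first, let $x^\circ\otimes y^\circ$ be optimal, and scale $x^\circ$ such that a coordinate of largest modulus equals~$1$. Some $x\in\mathcal N$ has $\|x-x^\circ\|^2\le k/(2\ell^2)\le\eps/8$, so the angle $\alpha$ between the two complex lines satisfies $\sin^2\alpha\le\eps/8$. Since $x^\circ$ is a top eigenvector of the positive semidefinite form obtained by fixing $y^\circ$, we get $\ip{y^\circ}{M_xy^\circ}\ge\hsep(M)\cos^2\alpha$, which proves~\eqref{eq:net}.

\textsc{Best Separable State}: Answer no if and only if $M_x\preceq\theta I$ for all $x\in\mathcal N$.

\textsc{Separability}: Consider the convex set
\[
\mathcal K=\{M: 0\preceq M\preceq I,\ M_x\preceq(\tr(M\rho)-\eps/4)I\text{ for all }x\in\mathcal N\}.
\]
If $\rho\in\Sep$, then $\mathcal K$ is empty by~\eqref{eq:net}. For a no-instance, duality of the trace norm and the operator norm gives $0\preceq M\preceq I$ with $\tr(M\rho)-\hsep(M)\ge\eps/2$. Then $\mathcal K$ contains all Hermitian matrices within operator distance $\eps/16$ of $(1-\eps/8)M+(\eps/16)I$. The ellipsoid method~\cite{GLS88} distinguishes these cases with $\poly(N)$ calls to a separation oracle. Each call consists of $|\mathcal N|+2$ exact semidefiniteness tests.
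\end{proof}

\section{Reduction from a Trigonometric Moment Problem}\label{sec:reduction}

The input of our reduction is a list of alleged Fourier coefficients of a distribution, together with an alleged proof that no such distribution exists.

\begin{definition}
A \emph{moment instance} consists of positive integers $m,Q,K$, a set $\Xi\subseteq\Z_Q^m\setminus\{0\}$ with $|\Xi|\le K$, a real number $\varphi_0$, and complex numbers $c_\xi,\varphi_\xi$ for $\xi\in\Xi$. The numbers are given as rational combinations of $Q$-th roots of unity. We require that $m$ is odd, that $Q>1$ has no prime factor below $m+7$, and that
\begin{equation}\label{eq:instance}
|c_\xi|\le1,\qquad |\varphi_0|+\sum_{\xi\in\Xi}|\varphi_\xi|\le1,\qquad \varphi_0+\re\sum_{\xi\in\Xi}\varphi_\xi c_\xi\le-\frac1K.
\end{equation}
The instance is \emph{realizable} if some random variable $S$ with values in $\Z_Q^m$ satisfies $\E[\chi_\xi(S)]=c_\xi$ for all $\xi\in\Xi$. It is \emph{refuted} if the function $F\coloneqq\varphi_0+\re\sum_{\xi\in\Xi}\varphi_\xi\chi_\xi$ is nonnegative on $\Z_Q^m$.
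\end{definition}

\begin{proposition}\label{prop:main}
Given a moment instance, one can construct an instance of \textsc{Separability} and an instance of \textsc{Best Separable State} with
\[
k=\frac{m+23}{2},\qquad n\le\poly(m,K)\cdot Q,\qquad 1/\eps\le\poly(m,K)\cdot Q^2,
\]
whose numbers have $\mathcal O(\log(mKQ))$ bits. Both are yes-instances if the moment instance is realizable, and both are no-instances if it is refuted. The running time is polynomial in $m$, $Q$, $K$, and the encoding length of the moment instance.
\end{proposition}

We first describe the construction and prove two lemmas about it. Roughly speaking, a vector $x\in\C^k$ stores $2k-2$ phases, and a vector $y\in\C^n$ stores the partial products of these phases along a long word. Suitable subwords multiply to the characters $\chi_\xi$. The two vectors are produced from a random $S$, and we add further randomness to make all other information about $S$ disappear from the mixture.

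\paragraph{Masking.}
Let $d\coloneqq m+7$, and let $\mathcal C\subseteq\Z_Q^d$ consist of the evaluations at $1,\dots,d$ of all polynomials over $\Z_Q$ of degree at most six. Differences of distinct evaluation points are units modulo~$Q$. Hence, restriction to any seven coordinates is a bijection $\mathcal C\to\Z_Q^7$. In particular, every $U\in\Z_Q^d$ lies in $(S(U),0)+\mathcal C$ for a unique $S(U)\in\Z_Q^m$, and $U\mapsto S(U)$ is linear and surjective.

For $\xi\in\Xi$, let $\tilde\xi\in\{0,\dots,Q-1\}^d$ be the coefficient vector of the linear form $U\mapsto\xi\cdot S(U)$. This form is nonzero and vanishes on $\mathcal C$, so $\tilde\xi$ has at least eight nonzero entries. We form a list of $T\coloneqq|\Xi|+d+1$ integer vectors $\lambda_1,\dots,\lambda_T$ with \emph{targets} $c_1,\dots,c_T$. It contains
\begin{itemize}
\item the vector $\tilde\xi$ with target $c_\xi$, for every $\xi\in\Xi$,
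\item the vector $Qe_j$ with target $1$, for every $j\in[d]$, and
\item the zero vector with target $1$.
\end{itemize}

\paragraph{The Word.}
Our alphabet consists of the \emph{data letters} $1,\dots,d$ and fourteen \emph{clock letters} $\mathsf a_1,\dots,\mathsf a_7,\mathsf b_1,\dots,\mathsf b_7$. Since $d+14=2k-2$, we identify it with $[2k-2]$. Put $\mathbf a\coloneqq\mathsf a_1\cdots\mathsf a_7$, $\mathbf b\coloneqq\mathsf b_1\cdots\mathsf b_7$, and $P\coloneqq dQ+T$. For $l\in[T]$, let $i_1,\dots,i_e$ be a sequence in which each data letter $j$ occurs $(\lambda_l)_j$ times. Note that $e<P$. The $l$-th \emph{segment} is
\[
\mathbf s_l\coloneqq\mathbf a\,i_1\,\mathbf a\,i_2\cdots\mathbf a\,i_e\,\mathbf a^{P-e}.
\]
It contains exactly $P$ copies of $\mathbf a$, including one at either end. The full word is
\[
\mathbf w\coloneqq\mathbf s_1\,\mathbf b\,\mathbf s_2\,\mathbf b\cdots\mathbf b\,\mathbf s_T.
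\]
Let $j_1,\dots,j_L$ arise from $\mathbf w$ by writing every letter twice in a row. Then $L\le18TP\le\poly(m,K)\cdot Q$. The doubled segment $\mathbf s_l$ occupies the positions $s_l^-+1,\dots,s_l^+$ for some even numbers $s_l^-<s_l^+$.

We set $n\coloneqq k(L+1)$, index $\C^k$ by $0,\dots,k-1$, and write $y\in\C^n$ as $(y_0,\dots,y_L)$ with $y_s\in\C^k$. The coordinate of $x\otimes y$ with index $(p,s,q)$ is thus $x_py_{s,q}$. For a matrix $R$ on $\C^k\otimes\C^n$, we abbreviate the entry in row $(0,s,0)$ and column $(0,s',0)$ by $R_{s,s'}$.

\paragraph{The Mixture.}
Let $S$ be a random variable in $\Z_Q^m$. Given $S$, choose $U$ uniformly from $(S,0)+\mathcal C$, and set $z_j\coloneqq e^{2\pi\ii U_j/Q}$ for each data letter~$j$. For each clock letter $j$, let $z_j$ be an independent uniformly random $P$-th root of unity. By the choice of $\mathcal C$, the following holds.
\begin{quote}
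$(\ast)$\quad Any seven data variables $z_j$ are uniformly random $Q$-th roots of unity. These seven variables, the fourteen clock variables, and $S$ are mutually independent.
\end{quote}
Moreover, $z^{\lambda_l}\coloneqq\prod_{j\in[d]}z_j^{(\lambda_l)_j}$ is a function of $S$: it equals $\chi_\xi(S)$ if $\lambda_l=\tilde\xi$, and $1$ otherwise.

For every letter $j$, write $z_j=e^{\ii\omega_j}$ with $\omega_j\in(-\pi,\pi]$, and let
\[
t_j\coloneqq\tan(\omega_j/4)\in[-1,1],\qquad \zeta_j\coloneqq\frac{1+\ii t_j}{1-\ii t_j},\qquad\text{so that }\zeta_j^2=z_j.
\]
With $w_s\coloneqq\zeta_{j_1}\cdots\zeta_{j_s}$ and $w_0\coloneqq1$, define
\begin{gather*}
X\coloneqq(1,\ t_1+\ii t_2,\ \dots,\ t_{2k-3}+\ii t_{2k-2}),\qquad Y\coloneqq(w_0X,\dots,w_LX),\\
R^S\coloneqq\E\big[(X\otimes Y)(X\otimes Y)^*\big].
\end{gather*}
The matrix $R^S$ is a positive multiple of a separable state. We write $R^0$ for the case that $S$ is constantly zero. The first lemma says that $R^S$ can be computed from the targets alone.

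\begin{lemma}\label{lem:state}
For every moment instance, there is a Hermitian matrix $R$ with the following properties.
\begin{enumerate}
\item[(a)] If $S$ realizes the instance, then $R=R^S$.
\item[(b)] The matrices $R$ and $R^0$ agree in row $(p,s,q)$ and column $(p',s',q')$ whenever $|s-s'|\le1$. In particular, $R_{0,0}=1$ and $1\le\tr R\le4k^2(L+1)$.
\item[(c)] $R_{s_l^+,s_l^-}=c_l$ for all $l\in[T]$.
\end{enumerate}
The entries of $R$ have modulus at most $16$. They can be computed to $b$ bits in time polynomial in $b$, $m$, $Q$, $K$, and the encoding length of the instance.
\end{lemma}

\begin{proof}
For $s\ge s'$, the entry of $R^S$ in row $(p,s,q)$ and column $(p',s',q')$ is the expectation of
\[
X_pX_q\overline{X_{p'}X_{q'}}\cdot\zeta_{j_{s'+1}}\cdots\zeta_{j_s}.
\]
The first factor expands into at most $16$ monomials of degree at most four in the $t_j$. In the second factor, the doubled letters pair up, except for at most one letter at either end. Hence, the entry is a sum of at most $16$ terms $\E[z^{\mathbf u}\phi]$. Here, $\mathbf u$ is a possibly empty contiguous subword of $\mathbf w$, $z^{\mathbf u}$ is the product of the $z_j$ along $\mathbf u$, and $\phi$ is a product of univariate functions of at most six of the variables $z_j$, with $|\phi|\le1$.

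Let $\E_0$ denote the expectation when all $2k-2$ variables are independent and uniform on their respective roots of unity. Assuming that $S$ realizes the instance, we evaluate each term.

\textbf{Case I: $\mathbf u$ contains a full copy of $\mathbf b$.} Choose $i\in[7]$ such that $\phi$ does not involve $z_{\mathsf b_i}$. This variable is independent of all others, and its exponent in $z^{\mathbf u}$ lies between $1$ and $T-1<P$. So the term is $0$.

In the remaining cases, $\mathbf u$ contains no full copy of $\mathbf b$ and hence meets at most one segment $\mathbf s_l$. We count data letters with multiplicity.

\textbf{Case II: $\mathbf u$ contains at most one data letter.} Then $z^{\mathbf u}\phi$ involves at most seven data variables. By $(\ast)$, the term is $\E_0[z^{\mathbf u}\phi]$.

\textbf{Case III: $\mathbf u$ contains at least two data letters, but not all data letters of $\mathbf s_l$.} Then $\mathbf u$ contains a full copy of $\mathbf a$. It misses the first or the last data letter of $\mathbf s_l$, and therefore also the entire first or last copy of $\mathbf a$. So every $\mathsf a_i$ occurs between $1$ and $P-1$ times in $\mathbf u$. As in Case~I, the term is $0$.

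\textbf{Case IV: $\mathbf u$ contains all data letters of $\mathbf s_l$, and there are at least two.} Then $z^{\mathbf u}=z^{\lambda_l}z^{\mathbf u'}$, where $\mathbf u'$ consists of the clock letters of $\mathbf u$. The factor $z^{\lambda_l}$ is a function of $S$ with mean $c_l$, and $z^{\mathbf u'}\phi$ is independent of $S$ by $(\ast)$. So the term is $c_l\cdot\E_0[z^{\mathbf u'}\phi]$.

The four resulting expressions do not refer to $S$. For an arbitrary moment instance, we use them to \emph{define} the entries of $R$ with $s\ge s'$, and we define those with $s<s'$ by conjugation. This gives~(a). Each expectation $\E_0$ is a product of $2k-2$ averages of at most $P$ explicit numbers, which gives the running time.

If $s-s'\in\{0,1\}$, then $\mathbf u$ is empty. The computation in Case~II is valid for every $S$, so these entries agree with those of $R^0$. In particular, $R$ is Hermitian and $\tr R=(L+1)\E[\|X\|^4]$, where $1\le\|X\|^2\le2k$. This proves~(b).

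For~(c), we have $\mathbf u=\mathbf s_l$ and $\phi=1$, and the clock letters contribute $\prod_iz_{\mathsf a_i}^P=1$. If $\lambda_l=0$, then Case~II gives $1=c_l$. Otherwise, $\mathbf s_l$ has at least two data letters, and Case~IV gives~$c_l$.
\end{proof}

The second lemma provides a penalty which vanishes on $R$ and forces an arbitrary product vector to record partial products of phases. The dependence on $L$ in~\eqref{eq:rigid} is what yields the sharp exponent.

\begin{lemma}\label{lem:penalty}
There is an explicit rational Hermitian matrix $H$ with $\|H\|\le11$ and $\tr(HR)=0$ such that the following holds. For every unit vector $x\in\C^k$ and every $y\in\C^n$, the number $\mathcal E\coloneqq\ip{x\otimes y}{H(x\otimes y)}$ is nonnegative, and there are complex numbers $\zeta_1,\dots,\zeta_{2k-2}$ of modulus one such that $v_s\coloneqq x_0y_{s,0}$ satisfies
\begin{equation}\label{eq:rigid}
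|v_s-\zeta_{j_1}\cdots\zeta_{j_s}v_0|\le6\sqrt{L\mathcal E}\qquad\text{for all }s\in\{0,\dots,L\}.
\end{equation}
\end{lemma}

\begin{proof}
For $p\in[k-1]$, let $A_{2p-1}$ and $A_{2p}$ be the Hermitian matrices with quadratic forms $\re(\bar x_0x_p)$ and $\im(\bar x_0x_p)$. Both have norm $1/2$. Put
\[
B_j\coloneqq e_0e_0^*+\ii A_j,\qquad D_sy\coloneqq B_{j_s}^*y_s-B_{j_s}y_{s-1}\quad(s\in[L]).
\]
Since $\|B_j\|\le3/2$, we have $\sum_s\|D_sy\|^2\le9\|y\|^2$. Let $\Sigma$ be the swap operator on $\C^k\otimes\C^k$, and define
\[
H\coloneqq\bigoplus_{s=0}^L(I-\Sigma)+\sum_{s=1}^L(I\otimes D_s)^*\,\Sigma\,(I\otimes D_s).
\]
Then $\|H\|\le2+9$. As $\ip{x\otimes v}{\Sigma(x\otimes v)}=|\ip xv|^2$, all $x$ and $y$ satisfy
\begin{equation}\label{eq:energy}
\ip{x\otimes y}{H(x\otimes y)}=\sum_{s=0}^L\big(\|x\|^2\|y_s\|^2-|\ip{x}{y_s}|^2\big)+\sum_{s=1}^L|\ip{x}{D_sy}|^2\ge0.
\end{equation}
For $(x,y)=(X,Y)$, the first sum vanishes. So does the second, because
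\[
\ip{X}{D_sY}=(1-\ii t_{j_s})w_s-(1+\ii t_{j_s})w_{s-1}=0.
\]
Thus $\tr(HR^0)=0$. Since $H$ is supported on the entries with $|s-s'|\le1$, Lemma~\ref{lem:state}(b) yields $\tr(HR)=0$.

Now let $x$ be a unit vector and $\beta_j\coloneqq\ip{x}{B_jx}$. The real part of $\beta_j$ is $|x_0|^2$, so $|\beta_j|\ge|x_0|^2$. If $x_0=0$, then~\eqref{eq:rigid} is trivial. Otherwise, set $\zeta_j\coloneqq\beta_j/\bar\beta_j$. Decompose $y_s=\alpha_sx+r_s$ with $r_s\perp x$, and let $r=(r_0,\dots,r_L)$. The first sum in~\eqref{eq:energy} is $\|r\|^2$, so $\|r\|\le\sqrt{\mathcal E}$. We have
\[
\bar\beta_{j_s}(\alpha_s-\zeta_{j_s}\alpha_{s-1})=\ip{x}{D_sy}-\ip{x}{D_sr}.
\]
As a vector indexed by $s\in[L]$, the right-hand side has Euclidean norm at most $\sqrt{\mathcal E}+3\|r\|\le4\sqrt{\mathcal E}$. Consequently, the vector with entries
\[
v_s-\zeta_{j_s}v_{s-1}=x_0^2(\alpha_s-\zeta_{j_s}\alpha_{s-1})+x_0(r_{s,0}-\zeta_{j_s}r_{s-1,0})
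\]
has norm at most $4\sqrt{\mathcal E}+2\|r\|\le6\sqrt{\mathcal E}$. Telescoping and the Cauchy--Schwarz inequality give~\eqref{eq:rigid}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We turn $F$ into a candidate entanglement witness for $R$ and then round.

\textbf{Extending $F$ to arbitrary phases.}
The phases in Lemma~\ref{lem:penalty} need not be roots of unity. The vectors $Qe_j$ and $0$ in our list take care of this. For complex numbers $\kappa,z_1,\dots,z_d$ of modulus one, define
\begin{align*}
\Pi&\coloneqq|1-\kappa|^2+\sum_{j\in[d]}|1-\kappa z_j^Q|^2=(2-2\re\kappa)+\sum_{j\in[d]}\big(2-2\re(\kappa z_j^Q)\big),\\
G&\coloneqq\varphi_0+\re\sum_{\xi\in\Xi}\varphi_\xi\,\kappa z^{\tilde\xi}+\frac1{2K}+16d^2K\,\Pi.
\end{align*}
Collecting terms, we write $G=g_0+\re\sum_{l\in[T]}g_l\,\kappa z^{\lambda_l}$. Since $d\ge8$, we have
\[
\sum_{l=0}^T|g_l|\le\tfrac32+64d^2(d+1)K\le\Gamma\coloneqq80d^3K.
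\]
Replacing each $\kappa z^{\lambda_l}$ by $c_l$ turns $\Pi$ into $0$. So~\eqref{eq:instance} implies
\begin{equation}\label{eq:formal}
g_0+\re\sum_{l\in[T]}g_lc_l\le-\frac1{2K}.
\end{equation}
We claim that $G\ge1/(4K)$ everywhere if the instance is refuted. Write $z_j=e^{\ii(2\pi U_j+\psi_j)/Q}$ with $U_j\in\Z_Q$ and $|\psi_j|\le\pi$. Then
\[
|\psi_j|\le\tfrac\pi2|1-z_j^Q|\le\tfrac\pi2\big(|1-\kappa|+|1-\kappa z_j^Q|\big)\le\pi\sqrt\Pi.
\]
The entries of $\tilde\xi$ are smaller than $Q$, so
\[
|\kappa z^{\tilde\xi}-\chi_\xi(S(U))|\le|1-\kappa|+\sum_{j\in[d]}|\psi_j|\le4d\sqrt\Pi\le\frac1{4K}+16d^2K\,\Pi.
\]
Therefore, $G\ge F(S(U))+1/(4K)\ge1/(4K)$.

\textbf{The witness.}
Let $\Lambda\coloneqq288KL\Gamma^2$, and let $W_0$ be the Hermitian matrix with quadratic form
\[
\ip{u}{W_0u}=g_0|u_{(0,0,0)}|^2+\re\sum_{l\in[T]}g_l\,u_{(0,s_l^+,0)}\overline{u_{(0,s_l^-,0)}}+\Lambda\ip{u}{Hu}.
\]
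Then $\|W_0\|\le\Gamma+11\Lambda\le12\Lambda$. By Lemma~\ref{lem:state}, Lemma~\ref{lem:penalty}, and~\eqref{eq:formal}, we have $\tr(W_0R)\le-1/(2K)$.

Suppose that the instance is refuted, and let $x,y$ be unit vectors. Take $\mathcal E$, $\zeta_j$, and $v_s$ from Lemma~\ref{lem:penalty}, and set $z_j\coloneqq\zeta_j^2$ and $\kappa\coloneqq\prod_{i\in[7]}z_{\mathsf a_i}^P$. The product of the $\zeta_{j_s}$ over $s_l^-<s\le s_l^+$ is $\kappa z^{\lambda_l}$. With $\gamma\coloneqq1/(4K\Gamma)\le1$, inequality~\eqref{eq:rigid} gives
\[
\Big|v_{s_l^+}\overline{v_{s_l^-}}-\kappa z^{\lambda_l}|v_0|^2\Big|\le12|v_0|\sqrt{L\mathcal E}+36L\mathcal E\le\gamma|v_0|^2+\frac{72L\mathcal E}{\gamma}.
\]
It follows that
\[
\ip{x\otimes y}{W_0(x\otimes y)}\ge(G-\Gamma\gamma)|v_0|^2+\Big(\Lambda-\frac{72L\Gamma}{\gamma}\Big)\mathcal E\ge0.
\]
We normalize by setting
\[
\rho_0\coloneqq\frac{R}{\tr R},\qquad W\coloneqq\frac{W_0}{12\Lambda},\qquad\frac1\delta\coloneqq96Kk^2(L+1)\Lambda\le\poly(m,K)\cdot Q^2.
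\]
Then $\|W\|\le1$ and $\tr(W\rho_0)\le-\delta$ hold for every instance. If the instance is realizable, then $\rho_0\in\Sep$. If it is refuted, then $\tr(W\sigma)\ge0$ for all $\sigma\in\Sep$. Both output instances use $\eps\coloneqq\delta/4$.

\textbf{The \textsc{Separability} instance.}
Let $\tau\coloneqq\delta/8$. Compute a rational Hermitian matrix $\rho$ of trace one with
\[
\Big\|\rho-(1-\tau)\rho_0-\frac{\tau}{kn}I\Big\|_1\le\frac{\tau}{2kn}.
\]
If the instance is realizable, then $\rho\in\Sep$ by Lemma~\ref{lem:ball}. In every case, $\tr(W\rho)\le-(1-\tau)\delta+\frac32\tau\le-\delta/2$. So if the instance is refuted, then $\|\rho-\sigma\|_1\ge\tr(W(\sigma-\rho))\ge\delta/2$ for all $\sigma\in\Sep$.

We output $\rho$ if it is positive semidefinite. Otherwise, the instance is not realizable, and we output the projector onto $(e_0\otimes e_0+e_1\otimes e_1)/\sqrt2$, whose distance from $\Sep$ in trace norm is at least~$1$.

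\textbf{The \textsc{Best Separable State} instance.}
Compute a rational Hermitian matrix $W'$ within operator distance $\delta/8$ of $(1-\delta/8)W$. Then $\|W'\|\le1$ and $\|W'-W\|\le\delta/4$. Output $M\coloneqq(I-W')/2$ and $\theta\coloneqq1/2+\delta/8$. If the instance is realizable, then $\hsep(M)\ge\tr(M\rho_0)\ge1/2+3\delta/8=\theta+\eps$. If it is refuted, then $\hsep(M)\le\theta$.

For both roundings, $\mathcal O(\log(kn/\delta))$ bits per entry suffice.
\end{proof}

\section{Hardness of Separability Problems}\label{sec:hardness}

It remains to produce hard moment instances. We obtain them from constraint satisfaction problems (CSPs). A CSP has $V$ variables with domain $\{0,\dots,q-1\}$ and $g\ge1$ constraints. Each constraint is given by a table on a nonempty set of at most $r$ variables, its \emph{scope}. We assume that every single constraint is satisfiable, since the answer is trivially no otherwise.

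\begin{lemma}\label{lem:csp}
Given such a CSP, an odd number $m$, and distinct primes $p_1,\dots,p_h\in[\max(q,m+7),p]$ with $mh\ge V+g+1$, one can construct in $\poly(m,Q,K)$ time a moment instance with
\[
Q=p_1\cdots p_h\qquad\text{and}\qquad K=\big((2g+1)p^{r+1}\big)^2
\]
that is realizable if the CSP is satisfiable and refuted otherwise.
\end{lemma}

\begin{proof}
The idea is to plant a solution with small probability in a distribution that is uniform on every scope. Let $B\coloneqq(2g+1)p^{r+1}$, so that $K=B^2$. By the Chinese remainder theorem, $\Z_Q^m\cong\prod_{i\in[h]}\Z_{p_i}^m$ is a product of $mh$ cyclic groups, which we call \emph{cells}. We reserve one cell for every variable and $g+1$ further cells for \emph{flags} $\mathsf f_0,\dots,\mathsf f_g$. A constraint counts as violated if a cell in its scope has a value outside the domain. Let $\pi_l\ge p^{-r}\ge1/B$ be the probability that constraint $l$ holds for uniformly random cells.

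For every $l\in[g]$, we prescribe distributions on two sets of cells, called \emph{blocks}:
\begin{itemize}
\item On the scope of constraint $l$ together with $\mathsf f_l$, the scope is uniform, and $\mathsf f_l\in\{0,1\}$ is the truth value of the constraint.
\item On $(\mathsf f_0,\mathsf f_l)$, the values $(1,1)$, $(0,1)$, and $(0,0)$ have probabilities $1/B$, $\pi_l-1/B$, and $1-\pi_l$.
\end{itemize}
Any two of these distributions have the same marginal on their common cells. Let $\Xi$ contain all $\xi\ne0$ for which $\chi_\xi$ depends only on the cells of one block, and let $c_\xi$ be the mean of $\chi_\xi$ under the distribution of that block. This is well-defined, and $|\Xi|\le2gp^{r+1}\le K$. Using brackets for indicator functions, let
\[
F\coloneqq\frac1B\bigg(\sum_{l\in[g]}\Big([\mathsf f_0=1,\ \mathsf f_l\ne1]+[\mathsf f_l=1,\ \text{constraint $l$ is violated}]\Big)-[\mathsf f_0=1]\bigg),
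\]
and let $\varphi_0$ and $\varphi_\xi$ be its Fourier coefficients. Each of the $2g+1$ indicators depends on one block. So it has at most $p^{r+1}$ nonzero Fourier coefficients, all indexed by $\Xi\cup\{0\}$ and of modulus at most one. Under the prescribed distributions, the last indicator has mean $1/B$ and all others have mean zero. Hence $\varphi_0+\sum_\xi\varphi_\xi c_\xi=-1/B^2$, and~\eqref{eq:instance} holds.

Suppose that the CSP is unsatisfiable. At a point with $\mathsf f_0=1$, either some $\mathsf f_l$ differs from $1$, or the flag of a violated constraint equals~$1$. Thus $F\ge0$, and the instance is refuted.

Now suppose that $a^*$ is a satisfying assignment. Let $\mathcal X$ be the set of those characters of the variable cells that depend on only one scope, including the trivial character. It is closed under conjugation, and $|\mathcal X|\le B$. With probability $1/B$, set $\mathsf f_0=1$ and give the variable cells the value $a=a^*$. Otherwise, set $\mathsf f_0=0$ and draw $a$ with density
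\[
\frac{1}{B-1}\Big(B-\sum_{\chi\in\mathcal X}\chi(a^*)\overline{\chi(a)}\Big)
\]
relative to the uniform distribution. This function is real and nonnegative, and it has mean one. By orthogonality, every nontrivial $\chi\in\mathcal X$ satisfies $\E[\chi(a)]=\chi(a^*)/B-\chi(a^*)/B=0$. So $a$ is uniform on every scope. Finally, let $\mathsf f_l$ be the truth value of constraint $l$, and set all unused cells to zero. Since $\mathsf f_0=1$ implies $\mathsf f_l=1$, all blocks have their prescribed distributions, and the instance is realizable.
\end{proof}

\begin{theorem}\label{thm:w1}
\textsc{Separability} and \textsc{Best Separable State} are \textnormal{W[1]}-hard with respect to~$k$ and \textnormal{NP}-hard, both under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
An instance of \textsc{Multicolored Clique} with $q$ vertices and $2\le t\le q$ classes is a CSP with $V=t$, $g=\binom t2$, and $r=2$. Apply Lemma~\ref{lem:csp} with $m=2t^2+1$, $h=1$, and a prime $p_1=p$ between $\max(q,m+7)$ and twice this number. Then $m$, $Q$, and $K$ are polynomial in~$q$. So Proposition~\ref{prop:main} yields equivalent instances with $k=t^2+12$ in polynomial time.
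\end{proof}

In the yes-instances of our reduction, Lemma~\ref{lem:ball} even shows that all Hermitian matrices of trace one within Frobenius distance $\tau/(2kn)$ of $\rho$ are separable. The no-instances have Frobenius distance at least $\eps/\sqrt{kn}$ from $\Sep$. Hence, Theorem~\ref{thm:w1} also holds for the two-sided Euclidean weak membership problem studied in~\cite{Gur03,Ioa07,Gha10}.

For the running time bounds, we use many small primes instead of a single large one. This makes $K$ negligible compared to~$Q$.

\begin{theorem}\label{thm:seth}
The following holds for both \textsc{Separability} and \textsc{Best Separable State}.
\begin{itemize}
\item Assuming the ETH, there is no $f(k)\cdot N^{o(k)}$-time algorithm for any function~$f$.
\item Assuming the SETH, there is no $\mathcal O(N^{k-12})$-time algorithm for any sufficiently large fixed~$k$.
\end{itemize}
\end{theorem}

\begin{proof}
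Fix $k\ge12$ and a clause width $w$, and let $m\coloneqq2k-23$. Consider a $w$-CNF formula with $\nu$ variables and $\mathcal O(\nu)$ clauses, where $\nu$ is large. Put $b\coloneqq\lceil2\log_2\nu\rceil$ and $q\coloneqq2^b$. Merge the Boolean variables into $V=\lceil\nu/b\rceil$ variables with domain size~$q$. Partition the clauses into $g\le\lceil\sqrt\nu\rceil$ groups of $\mathcal O(\sqrt\nu)$ clauses, and regard each group as one constraint. This gives an equivalent CSP with $r\in\mathcal O(\sqrt\nu)$.

Let $h\coloneqq\lceil(V+g+1)/m\rceil$ and $p\coloneqq2q$. The interval $[q,2q]$ contains $\Omega(\nu^2/\log\nu)$ primes. So for large $\nu$, it contains at least $h$ primes, and $q\ge m+7$. Lemma~\ref{lem:csp} now yields a moment instance with
\[
\log_2Q\le(b+1)h=\nu/m+o(\nu)\qquad\text{and}\qquad\log_2K\in\mathcal O(\sqrt\nu\log\nu).
\]
Proposition~\ref{prop:main} turns it into instances with parameter $k$ in which both $n^2$ and $1/\eps$ are at most $2^{2\nu/m+o(\nu)}$. Thus $N\le2^{2\nu/m+o(\nu)}$. The construction takes $2^{C\nu/m+o(\nu)}$ time, where $C$ is an absolute constant.

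Suppose that one of the problems is solvable in $\mathcal O(N^\alpha)$ time for this~$k$. By sparsification, for all $w$ and all $\gamma>0$, we can then solve $w$-SAT in time
\[
2^{(\gamma+\max(C,2\alpha)/m)\nu+o(\nu)}.
\]
If $\alpha\in o(k)$, then a large $k$ and a small $\gamma$ make the coefficient of $\nu$ arbitrarily small, contradicting the ETH. If $\alpha=k-12$ and $m\ge C+1$, then $\max(C,2\alpha)=m-1$. With $\gamma=1/(2m)$, the coefficient is $1-1/(2m)$ for every $w$, contradicting the SETH.
\end{proof}

Recall that $1/\eps\le N$. Under the SETH, a running time of $f(k)\cdot\eps^{-\alpha(k)}\cdot\poly(N)$ is therefore only possible with $\alpha(k)\ge k-\mathcal O(1)$, and Theorem~\ref{thm:upper} attains $\alpha(k)=k-1$.

\section{Hardness of the Tensor Spectral Norm}\label{sec:tensor}

We use the standard correspondence between $\hsep$ and tensor norms (see~\cite{HM13}). Passing to real coordinates doubles the small dimension, which accounts for the exponent~$k/2$.

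\begin{theorem}\label{thm:tensor}
\textsc{Tensor Spectral Norm} is \textnormal{W[1]}-hard with respect to~$k$. Assuming the ETH, it has no $f(k)\cdot N^{o(k)}$-time algorithm for any function~$f$. Assuming the SETH, it has no $\mathcal O(N^{k/2-13})$-time algorithm for any sufficiently large fixed~$k$.
\end{theorem}

\begin{proof}
Let $(M,\theta,\eps)$ be an instance of \textsc{Best Separable State} on $\C^{k_0}\otimes\C^{n_0}$ produced by Proposition~\ref{prop:main}. It satisfies $1/2\le\theta<\theta+\eps\le1$. Identifying $\C$ with $\R^2$, the map
\[
\mathcal T_0(x,y,u)\coloneqq\re\ip{u}{M^{1/2}(x\otimes y)}
\]
is a real trilinear form on $\R^{2k_0}\times\R^{2n_0}\times\R^{2k_0n_0}$. Maximizing over $u$ first shows that $\|\mathcal T_0\|=\sqrt{\hsep(M)}$. This value is at most $\sqrt\theta$ for a no-instance and at least $\sqrt{\theta+\eps}\ge\sqrt\theta+\eps/2$ for a yes-instance.

In polynomial time, compute a rational tensor $\mathcal T$ within Frobenius distance $\eps/16$ of $\mathcal T_0$ and a rational number $\theta'\in[\sqrt\theta+\eps/16,\sqrt\theta+\eps/8]$. Note that $\theta'\le1$. A no-instance gives $\|\mathcal T\|\le\theta'$, and a yes-instance gives $\|\mathcal T\|\ge\theta'+5\eps/16\ge(1+\eps/4)\theta'$.

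Pad $\mathcal T$ with zeros to the format $k\times n\times n$ with $k\in\{2k_0,2k_0+1\}$ and $n=2k_0n_0$. This is a parameterized reduction, and the input length is still at most $\poly(m,K)\cdot Q^2\log Q$. Hence, the proofs of Theorems~\ref{thm:w1} and~\ref{thm:seth} apply. The last claim follows from $k/2-13\le k_0-12$.
\end{proof}

\section{Conclusion}

We showed that entanglement detection is W[1]-hard with respect to the dimension $k$ of the smaller system. Under the SETH, the optimal running time for fixed $k$ is $N^{k\pm\mathcal O(1)}$ for separability and best separable state, and $N^{k/2\pm\mathcal O(1)}$ for the real tensor spectral norm. In the worst case, no method can thus save more than a constant in the exponent over enumerating a net.

Several questions remain. Our instances need an error that is polynomially small in $n$, so they do not settle the constant-error case of the problem posed in~\cite{OQP}. The additive constants also hide the behavior for very small $k$, and it would be interesting to know the optimal exponent for a qubit or a qutrit coupled to a large system. Finally, we have not determined the precise position of the three problems in the W-hierarchy.

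\end{document}
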